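\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Bakry--\'Emery criterion for quantum Gibbs samplers]{Convexity, bridges and dimension-free spectral gaps for quantum Gibbs samplers}
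\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Davies generator, quantum Gibbs sampler, spectral gap, Bakry--\'Emery criterion, Feynman--Kac bridge, log-concavity.}
\subjclass[2020]{81S22, 47D07, 47D08, 60J60, 82C10}

\begin{abstract}
We show that a Schr\"odinger operator with a uniformly convex potential thermalizes at a rate which does not depend on the dimension. If $\nabla^2V\ge\alpha^2$, the Davies generator with radiative rates has spectral gap at least $\alpha^2/6$ at every temperature, against $\alpha^2/2$ for the harmonic oscillator. We also obtain dimension-free gaps for the samplers of Chen--Kastoryano--Gily\'en and Ding--Li--Lin, a bound on the whole spectrum, a lower bound on the emission rate of every excited state, and an extension to semiconvex potentials. The interaction is not assumed to be weak or local. The proofs rest on a formula which expresses the commutator of an observable with the position through the mean path of a Feynman--Kac bridge.
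\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Davies generators, and the quantum Gibbs samplers modelled on them, describe how a quantum system relaxes to thermal equilibrium. Their classical counterpart is the Langevin dynamics, for which the criterion of Bakry and \'Emery \cite{BE} says that a uniformly convex potential gives a spectral gap independent of the dimension. To our knowledge, no such criterion is available for the Gibbs state of a Schr\"odinger operator. We prove one here.

Consider on $L^2(\R^n)$ the Hamiltonian and the Gibbs state
\[
H=\tfrac12\sum_{j=1}^n p_j^2+V(x),\quad p_j=-i\partial_j,\qquad \sigma=e^{-\beta H}/\Tr e^{-\beta H}.
\]
If $\Pi_E$ are the eigenprojections of $H$, then $K_\nu=\sum_E\Pi_{E+\nu}K\Pi_E$ is the part of an operator $K$ which raises the energy by $\nu$. Given self-adjoint \emph{couplings} $K_j$ and a real even \emph{filter} $q$, set $L_{j,\nu}=e^{-\beta\nu/4}q(\nu)K_{j,\nu}$. The \emph{Davies generator} \cite{Da} is
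\begin{equation}\label{eq:D}\tag{\textbf{D}}
A\mapsto\sum_{j,\nu}\Big(L_{j,\nu}^*AL_{j,\nu}-\tfrac12\{L_{j,\nu}^*L_{j,\nu},A\}\Big).
\end{equation}
The \emph{coherent sampler} \cite{CKG,DLL}, which is designed to run on a quantum computer, uses instead the jumps $L_j=\sum_\nu L_{j,\nu}$:
\begin{equation}\label{eq:C}\tag{\textbf{C}}
A\mapsto i[G,A]+\sum_{j}\Big(L_j^*AL_j-\tfrac12\{L_j^*L_j,A\}\Big),\qquad G=\frac i2\sum_{j,\nu}\tanh\Big(\frac{\beta\nu}4\Big)(L_j^*L_j)_\nu .
\end{equation}
Both are symmetric for the KMS scalar product $\Tr(A^*\sigma^{1/2}A'\sigma^{1/2})$, and spectral gaps are understood in this sense. Our reference filter is the Ohmic one,
\[
q_*(\nu)=\Big(\frac{\nu}{\sinh(\beta\nu/2)}\Big)^{1/2}.
\]
Throughout, $V$ satisfies the qualitative regularity assumption \eqref{eq:H} below.

\begin{theorem}[Convexity of $V$ and spectral gap]\label{thm:main}
Assume that for some $\alpha>0$
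\begin{equation}\label{eq:convex}
\nabla^2V(x)\ge\alpha^2\qquad\text{for all }x\in\R^n .
\end{equation}
Then the following hold for every $n\ge1$ and every $\beta>0$.
\begin{enumerate}[(i)]
\item The Davies generator with filter $q_*$ and couplings $p_1,\dots,p_n$ has spectral gap at least $(3-2\sqrt2)\alpha^2>\alpha^2/6$.
\item The coherent sampler with filter $q_*$ and couplings $p_j,\ \frac\pi\beta x_j$ $(1\le j\le n)$ has spectral gap at least $\alpha^2/600$.
\end{enumerate}
\end{theorem}

Since $p_{j,\nu}=i\nu x_{j,\nu}$, the generator in (i) couples each $x_j$ to its own bath with Einstein's radiative rates $2\nu^3/(e^{\beta\nu}-1)$. For $V=\frac{\alpha^2}2|x|^2$ its gap is $\alpha^2/2$, so (i) is optimal up to a factor smaller than $3$.

For quadratic $V$ one deals with the quantum Ornstein--Uhlenbeck semigroup, whose spectrum and entropy decay were found in \cite{CFL} and \cite{CM}. Samplers for general unbounded Hamiltonians were constructed in \cite{BRS1,GZ}. For interacting bosons, Becker, Rouz\'e and Salzmann prove spectral gaps and entropy decay at rates which depend on the number of modes \cite{BRS2,BRS4}. They obtain a gap uniform in the number $n$ of particles for bounded Lipschitz pair interactions of strength $O(n^{-3/2})$ \cite{BRS3}. In \cite[Sec.~VI]{BRS2} they ask for better bounds for the Bose--Hubbard model, and for quantitative gaps in other continuous-variable many-body systems. Our results answer the second question for uniformly convex potentials, at any coupling strength; they say nothing on the first. For spin systems, uniform gaps are known at high temperature \cite{RFA}, at weak coupling \cite{SMBB}, in one dimension \cite{BC}, and on lattices under strong decay of correlations \cite{YK}. Those arguments use locality or smallness, and neither is present in \eqref{eq:convex}. The Witten Lindbladians of \cite{LDCL,BZ} are a different object, since their fixed point is a pure state encoding a classical measure.

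It has been known since Brascamp and Lieb \cite{BL} that under \eqref{eq:convex} the kernel of $\sigma^{1/2}$ is uniformly log-concave. This bounds the KMS variance of $A$ by the classical gradient of a function $F$ on $\R^{2n}$ attached to $A$. The obstacle is that the sampler controls commutators such as $[x_j,A]$, and these are nonlocal expressions in $F$. We show that $\nabla F$ and $[x_j,A]$ are the boundary value and a weighted integral of one and the same field on an interval of imaginary time. Convexity gives an energy inequality for this field, and a one-dimensional estimate then bounds the boundary value by the integral.

The rest of this section describes that representation and the further results it yields. They concern other filters, the higher eigenvalues, spontaneous emission and semiconvex potentials. All proofs are in Section 2.

\subsection{Main assumptions}
We always assume that
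\begin{equation}\label{eq:H}\tag{\textbf{H}}
\begin{gathered}
V\in C^\infty(\R^n),\qquad \liminf_{|x|\to\infty}V(x)/|x|>0,\\
V\text{ and each of its derivatives grow at most polynomially.}
\end{gathered}
\end{equation}
No constant in \eqref{eq:H} enters our bounds. We normalize $V\ge0$ and put
\[
h=\beta/4,\qquad b=\pi/\beta .
\]
The operator $H$ has an orthonormal basis of real eigenfunctions $\psi_k$, with eigenvalues $E_0<E_1\le\cdots$ whose counting function grows at most polynomially. By the standard Agmon and elliptic estimates, $\psi_k$ is a Schwartz function and each of its seminorms is polynomially bounded in $E_k$.

We identify Hilbert--Schmidt operators with their kernels in $L^2(\R^{2n})$, denote their norm by $\|\cdot\|_2$, and write $z=(x,y)$. The map $A\mapsto X=\sigma^{1/4}A\sigma^{1/4}$ turns the KMS norm into $\|\cdot\|_2$ and the identity into $\Psi=\sigma^{1/2}$. Let
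\[
\Lambda X=[H,X]=(H_x-H_y)X,\qquad \sF=\operatorname{span}\{|\psi_k\rangle\langle\psi_l|\}.
\]
To treat \eqref{eq:D} and \eqref{eq:C} together we use a time average $\M$, defined in the two cases by
\[
\M f=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf\,dt,\qquad\text{respectively}\qquad \M f=\int_\R fg\,dt,\quad g(t)=\frac{2}{\beta\cosh(2bt)} .
\]
Thus $\M e^{i\nu t}$ equals $\mathbf 1_{\{\nu=0\}}$ in the Davies case and $1/\cosh(h\nu)$ in the coherent case. The Dirichlet form of either generator is
\begin{equation}\label{eq:form}
\cE(X)=\frac12\sum_j\M\,\Big\|\sum_\nu e^{i\nu t}q(\nu)\big(e^{-h\nu}K_{j,\nu}X-e^{h\nu}XK_{j,\nu}\big)\Big\|_2^2,\qquad X\in\sF,
\end{equation}
see \cite{CR} and \cite{BRS1,BRS3}. As in the last two references, we define the generator through this form.

Our couplings are multiples of $x_j$, $p_j$ or $\partial_jV$, and all filters satisfy $|q(\nu)|\le C(1+|\nu|)e^{-h|\nu|}$. For such couplings $|\langle\psi_k,K\psi_l\rangle|\le C_N(1+E_l)^{C_N}(1+E_k)^{-N}$ for every $N$. Hence $\cE$ is finite on $\sF$ and is a sum, or an integral, of squared moduli of bounded linear functionals. In particular it is closable. The bracket in \eqref{eq:form} vanishes for $X=\Psi$, so the same bound shows that the energies of the spectral truncations of $\Psi$ tend to $0$. We call $-\sL$ the self-adjoint operator of the closed form. Then $\sL\Psi=0$, and the \emph{spectral gap} is the largest $\lambda$ such that
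\[
\cE(X)\ge\lambda\big(\|X\|_2^2-|\langle\Psi,X\rangle|^2\big)\qquad\text{for all }X\in\sF .
\]

The following notation is used throughout. An \emph{array} $f=(f_{jkl})$ is a family of trigonometric polynomials in $t$, that is, of finite sums $\sum f_\nu e^{i\nu t}$ with real $\nu$. We put $D=-i\partial_t$, so that $\phi(D)$ multiplies $f_\nu$ by $\phi(\nu)$, and
\[
\langle f,f'\rangle=\sum_{j,k,l}\M\big(\overline{f_{jkl}}\,f'_{jkl}\big),\qquad \|f\|^2=\langle f,f\rangle .
\]
If the coefficients also depend on $\tau\in[-h,h]$, a dot denotes $\partial_\tau$, and scalar products and norms include integration in $\tau$. For $X=\sigma^{1/4}A\sigma^{1/4}\in\sF$, the matrix entries of
\begin{equation}\label{eq:c}
c_j(t)=\sigma^{1/4}[e^{itH}x_je^{-itH},A]\sigma^{1/4}=\sum_\nu e^{i\nu t}\big(e^{-h\nu}x_{j,\nu}X-e^{h\nu}Xx_{j,\nu}\big)
\end{equation}
in the basis $(\psi_k)$ form an array $c$. Since $p_{j,\nu}=i\nu x_{j,\nu}$ and $(\partial_jV)_\nu=\nu^2x_{j,\nu}$, the families $(x_j)$, $(p_j)$ and $(\partial_jV)$ contribute to $2\cE(X)$ the terms
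\begin{equation}\label{eq:three}
\|q(D)c\|^2,\qquad \|Dq(D)c\|^2,\qquad \|D^2q(D)c\|^2 .
\end{equation}

\subsection{A representation of the commutators}
For $z=(x,y)$ let $\W^z$ be the pinned Wiener measure on paths $\omega:[-h,h]\to\R^n$ from $x$ to $y$, with total mass $e^{-|x-y|^2/4h}$. By the Feynman--Kac formula, $\Psi(z)$ is a constant multiple of the mass of
\[
\exp\Big(-\int_{-h}^hV(\omega_\tau)\,d\tau\Big)\,\W^z(d\omega).
\]
The \emph{bridge} $P^z$ is this measure normalized to a probability, and $E^z$ is its expectation. We set
\[
m_\tau(z)=E^z\omega_\tau,\qquad W=-\log\Psi,\qquad S=\nabla^2W,\qquad \mu(dz)=\Psi(z)^2\,dz .
\]
Note that $\mu$ is a probability measure. For $\zeta\in\C^{2n}$ we write $S[\zeta]=\bar\zeta\cdot S\zeta$ and $\partial_\zeta m_\tau=\sum_i\zeta_i\partial_{z_i}m_\tau$. Let $J=\operatorname{diag}(I_n,-I_n)$. To each $X\in\sF$ we associate
\begin{equation}\label{eq:r}
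F^t=\frac{e^{-it\Lambda}X}{\Psi},\qquad \zeta^t=J\nabla F^t,\qquad r(t,\tau)=e^{it\Lambda}\big(\Psi\,\partial_{\zeta^t}m_\tau\big).
\end{equation}
For an array $r$ depending on $\tau$, let $r_\partial=(r(\cdot,-h),r(\cdot,h))$ be its boundary value, and let
\[
B(r)=\re\langle r(\cdot,h),Dr(\cdot,h)\rangle-\re\langle r(\cdot,-h),Dr(\cdot,-h)\rangle .
\]
The first lemma does not use convexity.

\begin{lemma}\label{lem:rep}
The matrix entries of the field $r$ in \eqref{eq:r} form an array whose coefficients are $C^1$ in $\tau$, and
\begin{equation}\label{eq:rep}
c=\int_{-h}^he^{\tau D}r(\cdot,\tau)\,d\tau .
\end{equation}
Moreover
\begin{equation}\label{eq:bdry}
r_\partial=e^{it\Lambda}(\Psi\zeta^t),\qquad Dr_\partial=-Je^{it\Lambda}(\Psi S\zeta^t),\qquad B(r)=\M\int S[\zeta^t]\,d\mu .
\end{equation}
\end{lemma}

Convexity enters through the second lemma.

\begin{lemma}\label{lem:hess}
If $\nabla^2V\ge a$ for some real $a>-(2\pi/\beta)^2$, then for all $z\in\R^{2n}$ and $\zeta\in\C^{2n}$
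\begin{equation}\label{eq:hess}
S(z)[\zeta]\ge\int_{-h}^h\Big(|\partial_\zeta\dot m_\tau(z)|^2+a|\partial_\zeta m_\tau(z)|^2\Big)d\tau .
\end{equation}
If $\nabla^2V\le\kappa^2$ for some $\kappa>0$, then $S\le\kappa\coth(h\kappa)$.
\end{lemma}

Under the first hypothesis, the two lemmas combine to give the energy inequality
\begin{equation}\label{eq:energy}
\|\dot r\|^2+a\|r\|^2\le B(r).
\end{equation}

\begin{remark}
We prove Lemma \ref{lem:hess} by splitting a quadratic part off $V$ and applying Pr\'ekopa's theorem on path space. This technique is due to Brascamp and Lieb \cite{BL}. Conforti and von Renesse \cite{CvR} used it to obtain sharp Hessian bounds for the potential driving a bridge. Minimizing the right side of \eqref{eq:hess} over paths with the given endpoints gives bounds of that kind. Our argument needs the inequality before minimization.
\end{remark}

\subsection{Convexity of $V$ and bounded rates}
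Algorithms use filters for which the rate $e^{-\beta\nu/2}|q(\nu)|^2$ is bounded. To include the sampler of \cite{CKG}, which has a continuum of jumps, we allow $q$ in \eqref{eq:form} to take values in a Hilbert space $\cU$. After completing a square, that sampler corresponds to
\begin{equation}\label{eq:CKG}
q(\nu)=\big(s\mapsto e^{-(\nu-s)^2/4\varsigma^2}\big)\in\cU=L^2(\R,\chi(s)\,ds),
\end{equation}
where $\varsigma>0$ and $\chi$ is a multiple of a centred Gaussian (Gaussian weight) or of $e^{-\beta|s|/2}$ (Metropolis weight). Let $\Sigma=\{\xi\in\C:|\im\xi|<b\}$.

\begin{defn}
A filter is \emph{admissible} if there is a holomorphic map $\theta:\Sigma\to\cU^*$ such that $\theta(\nu)q(\nu)=1$ for real $\nu$ and $|\theta(\xi)|\le Ce^{C|\xi|^2}$. It is \emph{strongly admissible} if one can take $|\theta(\xi)|\le Ce^{h|\xi|}$.
\end{defn}

\begin{example}
Scalar Gaussian filters are admissible. The Glauber filter $(2\cosh(\beta\nu/2))^{-1/2}$ is strongly admissible. In both cases $\theta=1/q$. The filter \eqref{eq:CKG} is admissible for either weight, and strongly admissible for the Metropolis weight. For these two claims take respectively
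\[
\theta(\xi)u=\int_0^1e^{(\xi-s)^2/4\varsigma^2}u(s)\,ds,\qquad \theta(\xi)u=\frac1{\sqrt{2\pi\varsigma^2}}\int_\R e^{-(\xi-s)^2/4\varsigma^2}u(s)\,ds .
\]
\end{example}

\begin{theorem}\label{thm:filters}
Assume \eqref{eq:convex}.
\begin{enumerate}[(i)]
\item Suppose $\nabla^2V\le\kappa^2$ and put $R=4\kappa\coth(\beta\kappa/4)$. The Davies generator with couplings $x_j$ and filter $q$ has spectral gap at least
\[
\frac{\alpha^2}{20}\inf_{0<|\nu|\le R}\frac{|q(\nu)|^2}{\nu^2q_*(\nu)^2}.
\]
For the Metropolis rates $\min(1,e^{-\beta\nu})$ this is at least $\alpha^2/(41R^3)$.
\item Suppose $\nabla^2V\le\kappa^2$. The coherent sampler with couplings $x_j$ and an admissible filter has spectral gap at least $\lambda(\alpha,\kappa,\beta,q)>0$.
\item The coherent sampler with couplings $x_j,\partial_jV$ and a strongly admissible filter has spectral gap at least $\alpha^2/C(\beta,q)$.
\end{enumerate}
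The constants depend only on the displayed parameters, and in particular not on $n$.
\end{theorem}

\begin{remark}
Adding couplings increases \eqref{eq:form}, and the ladder operators give the same form as the family $x_j,p_j$. So (ii) covers the sampler with ladder jumps and Gaussian filter used for the circuits in \cite{BRS3}. Its regularized versions have at least the same gap \cite{BRS1}.
\end{remark}

\begin{example}
Let
\[
V(x)=\sum_j\Big(\frac{\alpha^2}2x_j^2+g_jx_j^4\Big)+\sum_{i<j}g_{ij}(x_i-x_j)^2,\qquad g_j,\,g_{ij}\ge0 .
\]
This is the $\phi^4$ Hamiltonian with positive bare mass on an arbitrary weighted graph. Theorem \ref{thm:main} and Theorem \ref{thm:filters}(iii) give bounds which depend neither on the graph nor on the coupling constants.
\end{example}

\subsection{Higher eigenvalues and mixing}
The proofs compare Dirichlet forms, and therefore control more than the first eigenvalue.

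\begin{theorem}\label{thm:trace}
Let $\sL$ be one of the generators in Theorems \ref{thm:main} and \ref{thm:filters}, and let $\lambda>0$ be the lower bound obtained there for its gap. Then $\sL$ has compact resolvent and
\[
\Tr e^{s\sL}\le(1-e^{-\lambda s})^{-2n}\qquad\text{for all }s>0 .
\]
\end{theorem}

The right side is the trace of the quantum Ornstein--Uhlenbeck semigroup with gap $\lambda$. Recall that a state $\rho=\sigma^{1/4}X\sigma^{1/4}$ evolves into $\rho_s=\sigma^{1/4}(e^{s\sL}X)\sigma^{1/4}$.

\begin{cor}\label{cor:mix}
In the setting of Theorem \ref{thm:trace}, let $\rho^k_s$ be the evolution of the eigenstate $\psi_k$ and let $\sigma_k=\langle\psi_k,\sigma\psi_k\rangle$. Then, in trace norm,
\[
\|\rho^0_s-\sigma\|_1\le(1-e^{-\beta\alpha})^{-n/2}e^{-\lambda s},\qquad
\sum_k\sigma_k\|\rho^k_s-\sigma\|_1^2\le(1-e^{-2\lambda s})^{-2n}-1 .
\]
\end{cor}

Thus the mixing time is $O(n)$ from the ground state and $O(\log n)$ from a thermally typical eigenstate. We do not know whether a dimension-free logarithmic Sobolev inequality holds.

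\subsection{Spontaneous emission}
An excited state may have no dipole transition to a lower level. The $2s$ state of hydrogen is the familiar case. Letting $\beta\to\infty$ in Theorem \ref{thm:main} shows that this cannot happen in a uniformly convex trap.

\begin{cor}\label{cor:emission}
Assume \eqref{eq:convex}. For every $k\ge1$,
\[
\sum_{l:\,E_l<E_k}(E_k-E_l)^3\,|\langle\psi_l,x\psi_k\rangle|^2\ge(3-2\sqrt2)\,\alpha^2 .
\]
\end{cor}

For the first excited level of the harmonic oscillator the left side is $\alpha^2/2$. We do not know whether $1/2$ is the optimal constant here and in Theorem \ref{thm:main}(i).

\subsection{Semiconvex potentials}
Without convexity one can still transfer a classical Poincar\'e inequality to the Davies generator. Let $\lambda_\mu$ be the largest constant such that $\lambda_\mu\Var_\mu F\le\int|\nabla F|^2d\mu$ for all smooth $F\in L^2(\mu)$.

\begin{theorem}\label{thm:semi}
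Assume $\nabla^2V\ge-\Omega^2$ with $0\le\beta\Omega<2\pi$. The Davies generator with filter $q_*$ and couplings $p_j,\ \frac{2\pi}\beta x_j$ has spectral gap at least
\[
\Big(1-\frac{\beta^2\Omega^2}{4\pi^2}\Big)\frac{\lambda_\mu}{4\beta}.
\]
\end{theorem}

The value $\beta\Omega=2\pi$ is the crossover between thermal activation and tunnelling at a barrier of curvature $-\Omega^2$, see \cite{Af}.

\begin{example}
Let $V=V_0+U$, where $V_0$ satisfies \eqref{eq:H} and \eqref{eq:convex} and $U$ is bounded. By the Feynman--Kac formula, adding $U$ changes $\log\Psi^2$ by a function of oscillation at most $\beta\operatorname{osc}U$. The bound \eqref{eq:Salpha} below for $V_0$ and the perturbation lemma of Holley and Stroock \cite{HS} give $\lambda_\mu\ge2\alpha\tanh(\beta\alpha/4)e^{-\beta\operatorname{osc}U}$.
\end{example}

\subsection*{Some heuristics}
In the Davies case the frequencies decouple. At frequency $\nu$, the quantity $\|\dot r\|^2-B(r)$ is the quadratic form of $-\partial_\tau^2$ on $[-h,h]$ with the boundary condition $\dot r=\nu r$ at both ends. The eigenvalues of this operator are $-\nu^2$, with eigenfunction $e^{\nu\tau}$, and $(2\pi k/\beta)^2$ for $k\ge1$. By \eqref{eq:rep}, the commutator $c$ measures exactly the component of $r$ along $e^{\nu\tau}$. For convex $V$, \eqref{eq:energy} says that the sum of these forms is nonpositive. The positive modes must therefore be compensated by the one mode which the sampler sees. The first positive eigenvalue accounts for the threshold in Theorem \ref{thm:semi}.

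\section{Proofs of the results}

\subsection{Proof of Lemma \ref{lem:rep}}
We start with the regularity needed to differentiate.

\begin{lemma}\label{lem:reg}
The functions $W$, $m_\tau$, $\dot m_\tau$, $\ddot m_\tau$ and all their derivatives in $z$ exist, are continuous in $(\tau,z)\in[-h,h]\times\R^{2n}$, and are polynomially bounded in $z$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Write $\omega=\ell_z+\eta$, where $\ell_z$ is the affine path with endpoints $z$. Let $\mathbb E$ be the expectation under which $\eta$ is a Brownian bridge from $0$ to $0$, and let $I=\int V(\ell_z+\eta)\,d\tau\ge0$. By Jensen's inequality $\mathbb Ee^{-I}\ge e^{-\mathbb EI}$, and $\mathbb EI$ is polynomially bounded in $z$. Hence
\[
P^z(\|\eta\|_\infty>u)\le C\exp\big(C(1+|z|)^C-u^2/C\big),
\]
so all moments of $\|\omega\|_\infty$ under $P^z$ are polynomially bounded in $z$. Every $z$-derivative of $\log\mathbb Ee^{-I}$ or of $E^z\nabla V(\omega_s)$ is a polynomial in $P^z$-expectations of products of derivatives of $I$ and of $\nabla V(\ell_z(s)+\eta_s)$. By \eqref{eq:H} these derivatives are continuous and polynomially bounded. This settles $W$.

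The covariance $\Gamma$ of each coordinate of $\eta$ is the Dirichlet Green function of $-\partial_\tau^2$. Gaussian integration by parts gives
\[
m_\tau(z)=\ell_z(\tau)-\int_{-h}^h\Gamma(\tau,s)\,E^z\nabla V(\omega_s)\,ds .
\]
In particular $\ddot m_\tau=E^z\nabla V(\omega_\tau)$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
The kernel $e^{-it\Lambda}X$ is a trigonometric polynomial in $t$ with Schwartz coefficients. By Lemma \ref{lem:reg}, so are $\Psi\nabla F^t=(\nabla+\nabla W)e^{-it\Lambda}X$, $\Psi\,\partial_{\zeta^t}m_\tau$ and $\Psi m_\tau F^t$, with $C^1$ dependence on $\tau$. The operator $e^{it\Lambda}$ multiplies the $(k,l)$ entry by $e^{it(E_k-E_l)}$. So $r$ is an array as claimed, and the computations below hold entry by entry.

Since $\Lambda\Psi=0$, we have $\Lambda(\Psi f)=\Psi\tL f$ for smooth $f$, where
\[
\tL=-\tfrac12\nabla\cdot J\nabla+\nabla W\cdot J\nabla .
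\]
This operator satisfies
\begin{equation}\label{eq:rules}
\tL(ff')=f\tL f'+f'\tL f-\nabla f\cdot J\nabla f',\qquad \nabla\tL f=\tL\nabla f+SJ\nabla f .
\end{equation}
We also have
\begin{equation}\label{eq:Drules}
DF^t=-\tL F^t,\qquad D\big(e^{it\Lambda}(\Psi f^t)\big)=e^{it\Lambda}\big(\Psi(\tL+D)f^t\big).
\end{equation}

By the Markov property, for $|\tau|<h$ the function $m_\tau\Psi$ is a fixed multiple of the kernel of $e^{-(h+\tau)H}xe^{-(h-\tau)H}$. Thus $(\partial_\tau+\Lambda)(m_\tau\Psi)=0$, that is,
\begin{equation}\label{eq:transport}
\dot m_\tau+\tL m_\tau=0 .
\end{equation}
Let $Y(t,\tau)=e^{it\Lambda}(\Psi m_\tau F^t)$. By \eqref{eq:rules}, \eqref{eq:Drules} and \eqref{eq:transport},
\[
(\partial_\tau+D)Y=e^{it\Lambda}\Big(\Psi\big[\dot m_\tau F^t+\tL(m_\tau F^t)-m_\tau\tL F^t\big]\Big)=-r .
\]
Apply $e^{\tau D}$ and integrate in $\tau$:
\[
\int_{-h}^he^{\tau D}r(\cdot,\tau)\,d\tau=e^{-hD}Y(\cdot,-h)-e^{hD}Y(\cdot,h).
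\]
Since $m_{-h}=x$ and $m_h=y$, we have $Y_j(t,-h)=\sum_\nu e^{i\nu t}x_{j,\nu}X$ and $Y_j(t,h)=\sum_\nu e^{i\nu t}Xx_{j,\nu}$. Comparison with \eqref{eq:c} gives \eqref{eq:rep}.

The values of $m_{\pm h}$ also give the first identity in \eqref{eq:bdry}. The second follows from \eqref{eq:Drules} and
\[
(\tL+D)J\nabla F^t=J(\tL\nabla F^t-\nabla\tL F^t)=-JS\zeta^t .
\]
The third follows from $B(r)=-\re\langle r_\partial,JDr_\partial\rangle$ and Parseval's identity. Here the sum over entries converges absolutely and uniformly in $t$, so it commutes with $\M$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:hess}}
\begin{proof}
Both sides of \eqref{eq:hess} are Hermitian forms with real coefficients, so we may take $\zeta$ real. Fix $z$ and a $C^2$ path $f$ with $(f_{-h},f_h)=\zeta$. Put $\bar V=V-\frac a2|x|^2$ and
\[
\cQ_a(f,\omega)=\int_{-h}^h\dot f\cdot d\omega+a\int_{-h}^hf\cdot\omega\,d\tau ,
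\]
where the first integral is defined by parts. Consider
\begin{align*}
\Phi(s)&=\int\exp\Big(-\int_{-h}^h\Big[\frac a2|\omega|^2+\bar V(\omega+sf)\Big]d\tau\Big)\,\W^z(d\omega)\\
&=\int\exp\Big(-\int_{-h}^h\Big[V(\omega+sf)-as\,f\cdot\omega-\frac{as^2}2|f|^2\Big]d\tau\Big)\,\W^z(d\omega).
\end{align*}
By the Cameron--Martin theorem, the image of $\W^z$ under $\omega\mapsto\omega+sf$ has density $\exp(s\cQ_0(f,\omega)-\frac{s^2}2\cQ_0(f,f))$ with respect to $\W^{z+s\zeta}$. Therefore, up to a factor independent of $s$,
\[
\Phi(s)=\Psi(z+s\zeta)\,E^{z+s\zeta}\exp\Big(s\cQ_a(f,\omega)-\frac{s^2}2\cQ_a(f,f)\Big).
\]
Since $E^z\cQ_a(f,\omega)=\cQ_a(f,m(z))$, it follows that
\begin{equation}\label{eq:second}
(\log\Phi)''(0)=-S[\zeta]+2\cQ_a(f,\partial_\zeta m)-\cQ_a(f,f)+\Var_{P^z}\cQ_a(f,\omega).
\end{equation}

Suppose that $\nabla^2V\ge a>-(\pi/2h)^2$. We claim that $\Phi$ is log-concave. Write $\omega=\ell_z+\eta$ and replace $\eta$ by its polygonal interpolation $\eta^N$ on a grid of mesh $2h/N$. The law of $\eta^N$ has density proportional to $\exp(-\frac12\int|\dot\eta^N|^2)$ on a finite-dimensional space. The function
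\[
(s,\eta^N)\mapsto\int_{-h}^h\Big[\frac12|\dot\eta^N|^2+\frac a2|\ell_z+\eta^N|^2+\bar V(\ell_z+\eta^N+sf)\Big]d\tau
\]
is convex, by Wirtinger's inequality for the first two terms and by convexity of $\bar V$ for the third. Marginals of log-concave functions are log-concave \cite{Pr}, so the approximation of $\Phi$ is log-concave in $s$. It converges to $\Phi$ by dominated convergence, because in the second expression for $\Phi$ the integrand is at most $Ce^{C\|\eta\|_\infty}$. This proves the claim.

Hence \eqref{eq:second} is nonpositive. The path $f=\partial_\zeta m(z)$ has endpoints $\zeta$ and is $C^2$ by Lemma \ref{lem:reg}. With this choice we get $S[\zeta]\ge\cQ_a(f,f)$, which is \eqref{eq:hess}.

For $\kappa>0$, the minimum of $\cQ_{\kappa^2}(f,f)$ over paths with endpoints $\zeta=(\zeta_-,\zeta_+)$ is attained when $\ddot f=\kappa^2f$. It equals
\begin{equation}\label{eq:Skappa}
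S_\kappa[\zeta]:=\frac\kappa2\tanh(h\kappa)\,|\zeta_-+\zeta_+|^2+\frac\kappa2\coth(h\kappa)\,|\zeta_--\zeta_+|^2 .
\end{equation}
Suppose now that $\nabla^2V\le\kappa^2$. Take $a=\kappa^2$ and let $f$ be this minimizer. Then $\bar V$ is concave, so $\Phi$ is log-convex by H\"older's inequality. Moreover $\cQ_a(f,\omega)$ depends only on the endpoints of $\omega$. The variance in \eqref{eq:second} therefore vanishes, and $\cQ_a(f,\partial_\zeta m)=\cQ_a(f,f)$. We obtain $S\le S_\kappa\le\kappa\coth(h\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume \eqref{eq:convex}. By \eqref{eq:hess} and \eqref{eq:Skappa},
\begin{equation}\label{eq:Salpha}
S\ge S_\alpha\ge\alpha\tanh(h\alpha).
\end{equation}
We introduce the classical Dirichlet form
\[
\cN(F)=\int(2S_\alpha)^{-1}[\nabla F]\,d\mu .
\]
In the variables $(2S_\alpha)^{1/2}z$ it is the standard Dirichlet form of a probability measure whose potential has Hessian at least $1$. The proof needs three lemmas. The first compares $B(r)$ with $\cN$.

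\begin{lemma}\label{lem:classical}
For $X\in\sF$ we have $\|\dot r\|^2\le B(r)<\infty$ and
\[
B(r)\ge2\alpha^2\,\M\cN(F^t)\ge2\alpha^2\big(\|X\|_2^2-|\langle\Psi,X\rangle|^2\big).
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:energy}. The matrix $J$ exchanges the two eigenspaces of $S_\alpha$, and the product of the two eigenvalues is $\alpha^2$. Hence $JS_\alpha J=\alpha^2S_\alpha^{-1}$. By \eqref{eq:bdry} and \eqref{eq:Salpha},
\[
B(r)\ge\M\int S_\alpha[J\nabla F^t]\,d\mu=2\alpha^2\,\M\cN(F^t).
\]
The Brascamp--Lieb inequality \cite{BL} gives $\cN(F^t)\ge\Var_\mu F^t$. Finally $\Var_\mu F^t=\|X\|_2^2-|\langle\Psi,X\rangle|^2$, because $e^{it\Lambda}$ is unitary and fixes $\Psi$.
\end{proof}

To show that a gap is at least $\lambda$, it is thus enough to prove
\begin{equation}\label{eq:goal}
2\cE(X)\ge\frac{\lambda}{\alpha^2}\,B(r)\qquad\text{for all }X\in\sF .
\end{equation}

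In the coherent case $D$ is not symmetric. Indeed, for scalar trigonometric polynomials,
\begin{equation}\label{eq:ibp}
\langle f_1,Df_2\rangle-\langle Df_1,f_2\rangle=i\int\bar f_1f_2\,g'\,dt,\qquad |g'|\le2b\,g .
\end{equation}
The second lemma replaces the spectral theorem for $D$. It is the easy half of Pick's interpolation theorem.

\begin{lemma}\label{lem:pick}
Let $\phi$ be a holomorphic function on $\Sigma$ whose values are bounded operators between two Hilbert spaces. In the coherent case, $\|\phi(D)f\|\le\sup_\Sigma|\phi|\cdot\|f\|$ for every trigonometric polynomial $f$ with values in the first space.
\end{lemma}

\begin{proof}
The map $\varpi(\xi)=\tanh(h\xi)$ sends $\Sigma$ conformally onto the unit disc, and
\[
\M e^{i(\nu'-\nu)t}=\frac1{\cosh(h\nu)\cosh(h\nu')\,\big(1-\varpi(\nu)\varpi(\nu')\big)} .
\]
Let $k_\nu(s)=[\cosh(h\nu)(1-s\varpi(\nu))]^{-1}$, a multiple of the Szeg\H o kernel at $\varpi(\nu)$. By the last formula, $\sum f_\nu e^{i\nu t}\mapsto\sum f_\nu k_\nu$ is an isometry into the vector-valued Hardy space of the disc. Multiplication by the holomorphic function $s\mapsto\phi(\varpi^{-1}(\bar s))^*$ has norm at most $\sup_\Sigma|\phi|$. Its adjoint sends $f_\nu k_\nu$ to $\phi(\nu)f_\nu k_\nu$.
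\end{proof}

The third lemma is the one-dimensional estimate. It does not involve $H$.

\begin{lemma}\label{lem:strip}
Let $r$ be a scalar trigonometric polynomial with coefficients in $C^1[-h,h]$, and let $c=\int_{-h}^he^{\tau D}r\,d\tau$. In the Davies case
\begin{equation}\label{eq:stripD}
B(r)\le\tfrac12\big(\|\dot r\|+\|Dq_*(D)c\|\big)^2 .
\end{equation}
In the coherent case
\begin{equation}\label{eq:stripC}
B(r)\le\tfrac{17}{18}\|\dot r\|^2+31\big(\|Dq_*(D)c\|^2+b^2\|q_*(D)c\|^2\big).
\end{equation}
\end{lemma}

By summation over entries, both bounds extend to arrays for which $r_\partial$ and $Dr_\partial$ have finite norm.

\begin{proof}
Define
\begin{equation}\label{eq:vwu}
v(\cdot,\tau)=e^{\tau D}q_*(D)^2c,\qquad w(\cdot,\tau)=\int_{-h}^\tau e^{(s-\tau)D}(r-v)(\cdot,s)\,ds,\qquad u=\dot w+v .
\end{equation}
Since $\int_{-h}^he^{2\tau\nu}d\tau=q_*(\nu)^{-2}$, we have $\int_{-h}^h e^{\tau D}(r-v)\,d\tau=0$. So $w$ vanishes at $\tau=\pm h$. Moreover $r=\dot w+Dw+v$ and $\dot v=Dv$. Consequently
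\begin{equation}\label{eq:u}
u_\partial=r_\partial,\qquad \dot u+Du=\dot r+Dv,\qquad \int_{-h}^hu\,d\tau=\int_{-h}^hv\,d\tau .
\end{equation}
By the first identity and the fundamental theorem of calculus,
\begin{equation}\label{eq:Bu}
B(r)=B(u)=\re\langle\dot u,Du\rangle+\re\langle u,D\dot u\rangle .
\end{equation}

\emph{Davies case.} Here $D$ is symmetric, so
\[
B(r)=2\re\langle\dot u,Du\rangle\le\tfrac12\|\dot u+Du\|^2=\tfrac12\|\dot r+Dv\|^2 .
\]
Different frequencies are orthogonal, whence
\begin{equation}\label{eq:vnorm}
\|v\|=\|q_*(D)c\|,\qquad \|Dv\|=\|Dq_*(D)c\| .
\end{equation}
This proves \eqref{eq:stripD}.

\emph{Coherent case.} Fix $t$ and write $|\cdot|_h$ for the norm of $L^2[-h,h]$. Split $u(t,\cdot)=u_0+u_e+u_o$ into its mean, an even part of mean zero, and an odd part. By \eqref{eq:u} and Wirtinger's inequalities on $[0,h]$,
\[
|u_0|_h\le|v|_h,\qquad |u_e|_h\le\frac h\pi|\dot u_e|_h,\qquad |u_o|_h\le\frac{2h}\pi|\dot u_o|_h .
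\]
By parity $\int\bar u\dot u\,d\tau=\int(\bar u_0+\bar u_e)\dot u_o\,d\tau+\int\bar u_o\dot u_e\,d\tau$. Hence
\[
\Big|\int_{-h}^h\bar u\,\dot u\,d\tau\Big|\le|v|_h|\dot u|_h+\frac{3h}\pi|\dot u_e|_h|\dot u_o|_h\le|v|_h|\dot u|_h+\frac{3h}{2\pi}|\dot u|_h^2 .
\]
Now use \eqref{eq:ibp} in \eqref{eq:Bu}. Since $2b\cdot\frac{3h}{2\pi}=\frac34$, we find
\begin{align*}
B(r)&\le2\re\langle\dot u,Du\rangle+\tfrac34\|\dot u\|^2+2b\|v\|\|\dot u\|\\
&\le2\re\langle\dot u,Du\rangle+\tfrac78\|\dot u\|^2+8b^2\|v\|^2\\
&=\tfrac89\|\dot u+Du\|^2-\tfrac1{72}\|\dot u-8Du\|^2+8b^2\|v\|^2 .
\end{align*}
By \eqref{eq:u}, $\|\dot u+Du\|^2\le\frac{17}{16}\|\dot r\|^2+17\|Dv\|^2$. Therefore
\begin{equation}\label{eq:almost}
B(r)\le\tfrac{17}{18}\|\dot r\|^2+\tfrac{136}9\|Dv\|^2+8b^2\|v\|^2 .
\end{equation}

It remains to bound $v$. The function $\xi/\sinh(2h\xi)$ is holomorphic and has no zero on $\Sigma$, so $q_*$ extends holomorphically to $\Sigma$. We have $v=\phi(D)q_*(D)c$, where $\phi(\xi)\in L^2[-h,h]$ is the function $\tau\mapsto e^{\tau\xi}q_*(\xi)$. Write $2h\xi=\xi_1+i\xi_2$, so that $|\xi_2|<\pi/2$. Since $\sinh^2\xi_1+\sin^2\xi_2\ge\cosh^2\xi_1\sin^2\xi_2$,
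\[
|\phi(\xi)|_h^4=\frac{(\xi_1^2+\xi_2^2)\sinh^2\xi_1}{\xi_1^2\,(\sinh^2\xi_1+\sin^2\xi_2)}\le1+\frac{\tanh^2\xi_1}{\xi_1^2}\,\frac{\xi_2^2}{\sin^2\xi_2}\le1+\frac{\pi^2}4<4 .
\]
Lemma \ref{lem:pick} gives $\|v\|^2\le2\|q_*(D)c\|^2$ and $\|Dv\|^2\le2\|Dq_*(D)c\|^2$. Inserting these in \eqref{eq:almost} proves \eqref{eq:stripC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\in\sF$ and $B=B(r)$. By \eqref{eq:rep}, Lemma \ref{lem:strip} applies to the arrays \eqref{eq:r} and \eqref{eq:c}. Recall that $\|\dot r\|^2\le B$.

(i) By \eqref{eq:three}, $2\cE(X)=\|Dq_*(D)c\|^2$. So \eqref{eq:stripD} gives $\sqrt{2B}\le\sqrt B+\sqrt{2\cE(X)}$. This is \eqref{eq:goal} with $\lambda=(\sqrt2-1)^2\alpha^2=(3-2\sqrt2)\alpha^2$.

(ii) Now $2\cE(X)=\|Dq_*(D)c\|^2+b^2\|q_*(D)c\|^2$. So \eqref{eq:stripC} gives $B\le18\cdot31\cdot2\cE(X)$. This implies \eqref{eq:goal} with $\lambda=\alpha^2/600$.
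\end{proof}

\subsection{Proof of Theorem \ref{thm:filters}}
\begin{proof}
We again prove \eqref{eq:goal}, and write $B=B(r)$. In (i) and (ii) we have $\alpha\tanh(h\alpha)\le S\le R/4$, by \eqref{eq:Salpha} and Lemma \ref{lem:hess}. So \eqref{eq:bdry} gives
\begin{equation}\label{eq:lowfreq}
\|Dr_\partial\|^2=\M\int|S\zeta^t|^2d\mu\le\frac R4B,\qquad \|r_\partial\|^2\le\frac{B}{\alpha\tanh(h\alpha)} .
\end{equation}
These bounds allow us to discard the high frequencies.

(i) Let $\phi=\mathbf 1_{[-R,R]}$. Since different frequencies are orthogonal,
\[
B-B(\phi(D)r)\le R^{-1}\|Dr_\partial\|^2\le B/4,\qquad \|\phi(D)\dot r\|^2\le B .
\]
Applying \eqref{eq:stripD} to $\phi(D)r$ we obtain $\frac34B\le\frac12\big(\sqrt B+\|D(q_*\phi)(D)c\|\big)^2$. As $(\sqrt{3/2}-1)^{-2}<20$,
\[
B\le20\,\|D(q_*\phi)(D)c\|^2\le20\sup_{0<|\nu|\le R}\frac{\nu^2q_*(\nu)^2}{|q(\nu)|^2}\cdot2\cE(X).
\]
This is the first claim. For the Metropolis rates $q(\nu)^2=e^{-\beta|\nu|/2}$, so that
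\[
\frac{q(\nu)^2}{\nu^2q_*(\nu)^2}=\frac{1-e^{-\beta|\nu|}}{2|\nu|^3}.
\]
This decreases in $|\nu|$, and $\beta R\ge16$. The second claim follows.

(ii) For $0<\varepsilon\le1$ let $\phi(\xi)=e^{-\varepsilon\xi^4}$. On $\Sigma$ we have $\re\xi^4\ge-8b^4$, hence $|\phi|\le e^{8\varepsilon b^4}$. Considering bounded and large $|\xi|$ separately, we see that
\[
\delta_\varepsilon:=\sup_{\xi\in\Sigma}\Big|\frac{1-\phi(\xi)}{\xi}\Big|\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
Put $\tilde r=\phi(D)r$. Lemma \ref{lem:pick} gives $\|\dot{\tilde r}\|^2\le e^{16\varepsilon b^4}B$ and $\|r_\partial-\tilde r_\partial\|\le\delta_\varepsilon\|Dr_\partial\|$. By \eqref{eq:ibp}, Lemma \ref{lem:pick} and \eqref{eq:lowfreq},
\[
|B-B(\tilde r)|\le\|r_\partial-\tilde r_\partial\|\big(\|Dr_\partial\|+\|D\tilde r_\partial\|+2b\|\tilde r_\partial\|\big)\le C_1\delta_\varepsilon B,
\]
where $C_1$ depends only on $\alpha,\kappa,\beta$. Fix $\varepsilon$, depending on the same parameters, such that $C_1\delta_\varepsilon+\frac{17}{18}e^{16\varepsilon b^4}\le\frac{35}{36}$. Applying \eqref{eq:stripC} to $\tilde r$ yields
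\[
B\le36\cdot31\,\big(\|D(q_*\phi)(D)c\|^2+b^2\|(q_*\phi)(D)c\|^2\big).
\]
For $k=0,1$ and real $\nu$ we have $\nu^kq_*\phi=(\nu^kq_*\phi\theta)\,q$. The function $\xi^kq_*\phi\theta$ is holomorphic and bounded on $\Sigma$, because the quartic decay of $\phi$ beats the growth of $\theta$. By Lemma \ref{lem:pick}, $B\le C_2\|q(D)c\|^2=2C_2\,\cE(X)$, where $C_2$ depends only on $\alpha,\kappa,\beta,q$.

(iii) On $\Sigma$ we have $|q_*(\xi)|\le C(1+|\xi|)^{1/2}e^{-h|\xi|}$. So for a strongly admissible filter the functions
\[
\frac{\xi^kq_*(\xi)\theta(\xi)}{\xi^2+4b^2},\qquad k=0,1,
\]
are holomorphic and bounded on $\Sigma$. By \eqref{eq:stripC} and Lemma \ref{lem:pick},
\[
B\le558\,\big(\|Dq_*(D)c\|^2+b^2\|q_*(D)c\|^2\big)\le C_3\|(D^2+4b^2)q(D)c\|^2,
\]
where $C_3$ depends only on $\beta$ and $q$. By \eqref{eq:three}, the right side is at most $C(\beta,q)\cdot2\cE(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace} and Corollary \ref{cor:mix}}
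We use a theorem of E.~Milman \cite{Mi}, which rests on Caffarelli's contraction theorem \cite{Ca}. Let $e^{-U}$ be a smooth probability density on $\R^d$ with $\nabla^2U\ge\varrho>0$. Then, for every $k$, the $k$-th eigenvalue of $-\Delta+\nabla U\cdot\nabla$ in $L^2(e^{-U})$ is at least the $k$-th eigenvalue for $U=\frac\varrho2|x|^2$. In particular
\begin{equation}\label{eq:milman}
\Tr e^{s(\Delta-\nabla U\cdot\nabla)}\le(1-e^{-\varrho s})^{-d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
In every case we proved \eqref{eq:goal}. With Lemma \ref{lem:classical} it gives $\cE(X)\ge\lambda\,\M\cN(F^t)$. Let $N$ be the self-adjoint operator of $\cN$ on $L^2(\mu)$. If $X_1,\dots,X_k\in\sF$ are orthonormal, then for each $t$ the functions $F_1^t,\dots,F_k^t$ are orthonormal in $L^2(\mu)$ and belong to the form domain of $N$. Apply Jensen's inequality, first to $\M$ and then to the spectral measures of $N$:
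\[
\sum_ie^{-s\cE(X_i)}\le\M\sum_ie^{-s\lambda\cN(F_i^t)}\le\Tr e^{-s\lambda N}\le(1-e^{-\lambda s})^{-2n}.
\]
The last step is \eqref{eq:milman} with $d=2n$ and $\varrho=1$. By density, the bound extends to finite orthonormal families in the domain of the closed form $\cE$. The min-max principle then shows that the spectrum of $\sL$ is discrete and gives the trace bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
Let $e_k=|\psi_k\rangle\langle\psi_k|$, and let $\mathsf P$ be the orthogonal projection onto $\C\Psi$. The state $e_k$ corresponds to $X=\sigma_k^{-1/2}e_k$, and $\mathsf PX=\Psi$. By H\"older's inequality for Schatten norms,
\[
\|\rho_s^k-\sigma\|_1\le\sigma_k^{-1/2}\|(e^{s\sL}-\mathsf P)e_k\|_2\le\sigma_k^{-1/2}e^{-\lambda s}.
\]
Since the $e_k$ are orthonormal, $\sum_k\sigma_k\|\rho^k_s-\sigma\|_1^2\le\Tr e^{2s\sL}-1$. This gives the second bound.

For the first, \cite[Thm.~6.1]{BL} states that under \eqref{eq:convex} the function $e^{\alpha|x|^2/2}\psi_0$ is log-concave. Thus $U=-2\log\psi_0$ satisfies $\nabla^2U\ge2\alpha$. The operator $H-E_0$ is unitarily equivalent to $\frac12(-\Delta+\nabla U\cdot\nabla)$. So \eqref{eq:milman} gives $\sigma_0^{-1}=\Tr e^{-\beta(H-E_0)}\le(1-e^{-\beta\alpha})^{-n}$.
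\end{proof}

\subsection{Proof of Corollary \ref{cor:emission}}
\begin{proof}
Apply Theorem \ref{thm:main}(i) to $X=|\psi_k\rangle\langle\psi_0|$, a unit vector orthogonal to $\Psi$. For $\nu\ne0$ the operators $x_{j,\nu}X$ and $Xx_{j,\nu}$ are orthogonal, and the frequency $\nu=0$ does not contribute. With $\gamma_\beta(\nu)=2\nu^3/(e^{\beta\nu}-1)$ we get
\[
(3-2\sqrt2)\alpha^2\le\cE(X)=\frac12\sum_l\Big(\gamma_\beta(E_l-E_k)|\langle\psi_l,x\psi_k\rangle|^2+\gamma_\beta(E_l-E_0)|\langle\psi_l,x\psi_0\rangle|^2\Big).
\]
As $\beta\uparrow\infty$, $\gamma_\beta(\nu)$ decreases to $2|\nu|^3\mathbf 1_{\{\nu<0\}}$. The claim follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}
\begin{proof}
Put $\omega_1=2\pi/\beta=\pi/2h$ and $\varepsilon=1-\Omega^2/\omega_1^2\in(0,1]$. Let $X\in\sF$, and define $v,w,u$ entrywise by \eqref{eq:vwu}. By \eqref{eq:three} and \eqref{eq:vnorm},
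\[
2\cE(X)=\|Dv\|^2+\omega_1^2\|v\|^2 .
\]
Fix an entry and a frequency $\nu$, and consider the Hermitian form
\[
\mathfrak q(f_1,f_2)=\int_{-h}^h\dot{\bar f}_1\dot f_2\,d\tau-\nu\big[\bar f_1f_2\big]_{-h}^h .
\]
Since $\dot v=\nu v$, integration by parts gives $\mathfrak q(f,v)=-\nu^2\int\bar fv\,d\tau$ for every $f$. Now $r-v=\dot w+\nu w$ is orthogonal to $v$ in $L^2[-h,h]$, hence also for $\mathfrak q$. As $w$ vanishes at $\pm h$,
\[
\mathfrak q(r-v,r-v)=\int\big(|\ddot w|^2+\nu^2|\dot w|^2\big)d\tau,\qquad \int|r-v|^2d\tau=\int\big(|\dot w|^2+\nu^2|w|^2\big)d\tau .
\]
By Wirtinger's inequalities, the last integral is at most $\omega_1^{-2}\mathfrak q(r-v,r-v)$. Here we use that $\dot w$ has mean zero and that $w$ vanishes at the endpoints.

Sum over entries and frequencies, and set $Z=\|\ddot w\|^2+\|D\dot w\|^2$. With \eqref{eq:energy} for $a=-\Omega^2$ we obtain
\[
Z-\|Dv\|^2=\|\dot r\|^2-B(r)\le\Omega^2\|r\|^2\le\Omega^2\big(\omega_1^{-2}Z+\|v\|^2\big).
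\]
The equality shows that $Z$ is finite, and the inequality then gives $\varepsilon Z\le2\cE(X)$. Since $u=\dot w+v$, both $\|\dot u\|$ and $\omega_1\|u\|$ are at most $2\sqrt{2\cE(X)/\varepsilon}$. Integrating $\partial_\tau(\tau|u|^2)$ over $[-h,h]$ we find
\[
\|u_\partial\|^2\le\frac1h\|u\|^2+2\|u\|\|\dot u\|\le\Big(\frac\beta{\pi^2}+\frac\beta\pi\Big)\frac{8\cE(X)}\varepsilon\le\frac{4\beta}\varepsilon\,\cE(X).
\]
On the other hand, by \eqref{eq:u} and \eqref{eq:bdry},
\[
\|u_\partial\|^2=\M\int|\nabla F^t|^2d\mu\ge\lambda_\mu\big(\|X\|_2^2-|\langle\Psi,X\rangle|^2\big).
\]
The two bounds together prove the theorem.
\end{proof}

\end{document}
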